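\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dens}{\operatorname{dens}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Almost periodic Dirac combs and modulated lattices]{Almost periodic Dirac combs are integer combinations of modulated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lenz, Richard, Sing and Strungaru proved that deformed weighted model sets are strongly almost periodic. We prove the converse for all Dirac combs on abelian Lie groups, which includes Euclidean space. In fact such a comb is strongly almost periodic if and only if it is a finite integer combination of modulated lattices. Negative coefficients are needed in general. For uniformly discrete sets they can be avoided, on any compactly generated locally compact abelian group. We also classify the strongly almost periodic Dirac combs on $\RR^d$ up to homotopy.
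\end{abstract}

\maketitle

\section{Introduction}

Two kinds of incommensurate crystal were known before the discovery of quasicrystals, see \cite{JCB}. In a modulated crystal, the atoms are displaced from a lattice by an almost periodic function. In a composite crystal, finitely many such subsystems interpenetrate. In both cases the Dirac comb of the atomic positions is strongly almost periodic (SAP), which means that its convolution with any compactly supported continuous function is Bohr almost periodic. One may wonder how much more there is to SAP Dirac combs than these two constructions.

\smallskip

The mathematical question goes back to Lagarias \cite[Problem~4.4]{Lag}. For Delone sets of finite local complexity, only ideal crystals occur \cite{Fav10,KL}. Favorov and Kolbasina showed that every SAP Dirac comb on the line is a modulated lattice \cite[Thm.~4]{FK}. They left the higher-dimensional case open, and Dudko and Favorov recently asked again for an analogue in $\RR^d$ \cite[Question~1]{DF}. Lee, Lenz, Richard, Sing and Strungaru placed modulated lattices within the class of deformed weighted model sets, and they proved that all members of this class are SAP \cite[Thm.~7.1]{LLRSS}. They also pointed out that a simple characterization of SAP Dirac combs was missing.

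\smallskip

The closest results in dimension $d\ge2$ are due to Lawton. He treated uniformly discrete SAP sets in $\RR^d$ whose frequencies lie in a finitely generated group \cite{Law22}. These are finite unions of modulated lattices, see also the summary in \cite{Law26}. In the latter paper he constructed a SAP Dirac comb in the plane which is not a finite sum of modulated lattices. Thus the obvious extension of the one-dimensional theorem is false.

\smallskip

In this article we show that it becomes true if subtraction is allowed. Our main result, Theorem~\ref{thm:main}, states that a Dirac comb on an abelian Lie group is SAP if and only if it is a finite \emph{integer} combination of modulated lattices, and also if and only if it is a deformed weighted model set. So for Dirac combs on these groups, \cite[Thm.~7.1]{LLRSS} is an equivalence. Points may be arbitrarily close or multiple, and nothing is assumed about the frequencies. For uniformly discrete sets we prove that no subtraction is needed (Theorem~\ref{thm:delone}). This removes the finite generation hypothesis from Lawton's decomposition, and it holds on every compactly generated locally compact abelian group.

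In $\RR^d$, the decomposition leads to a complete invariant. Let $F$ be a dense subgroup of $\RR^d$, for instance $\RR^d$ itself. Then the homotopy classes of SAP Dirac combs with frequencies in $F$ correspond bijectively to those elements of the exterior power $\bigwedge^dF$ which have positive determinant (Theorem~\ref{thm:homotopy}). The determinant is the density of the comb.

\smallskip

Several of our ideas have precedents. Cohomology classes on Bohr compactifications were attached to almost periodic divisors by Favorov, Rashkovskii and Ronkin \cite{FRR} and by Favorov \cite{Fav07}, in order to decide whether a divisor belongs to a holomorphic almost periodic function. Lawton \cite{Law22} computed densities from homotopy data, and the topology of continuous atomic surfaces has been studied in physics, see e.g.~\cite{Lev}. The principle that families of zero-cycles represent cohomology classes is due to Dold and Thom \cite{DT}, and our use of families of chains is in the spirit of Almgren \cite{Alm}.

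\smallskip

Let us mention the limits of our results. We show by examples that the converse of \cite[Thm.~7.1]{LLRSS} fails for non-integer masses on the line, for Dirac combs on a compactly generated group which is not a Lie group, and for Delone sets in a group which is not compactly generated. We do not determine exactly which groups satisfy Theorem~\ref{thm:main}, and we do not classify general SAP measures.

\smallskip

The article is organized as follows. Section~\ref{sec:example} explains the role of subtraction in an example, and Section~\ref{sec:setting} fixes notation. Uniformly discrete sets are treated in Section~\ref{sec:delone}, by an argument independent of the later sections. Section~\ref{sec:coh} describes integer cohomology by step functions. This is applied in Section~\ref{sec:main} to prove the main theorem, and in Section~\ref{sec:homotopy} to obtain the homotopy classification. Section~\ref{sec:limits} contains the counterexamples. Two topological lemmas on families of point measures are proved in the Appendix.

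\section{Square root modulated Gaussian integers}\label{sec:example}

Identify $\RR^2$ with $\CC$. For $z\in\CC$ let $S(z)=\delta_{\sqrt z}+\delta_{-\sqrt z}$. This measure depends continuously on $z$, although its two atoms cannot be labelled continuously. Fix an irrational number $\alpha$ and define
\begin{equation}\label{eq:sqrt}
\nu=\sum_{\ell\in\ZZ^2}\delta_\ell*S(z(\alpha\ell))\,,\qquad z(y)=\tfrac1{16}\left(\cos2\pi y_1+\mathrm{i}\cos 2\pi y_2\right).
\end{equation}
Every lattice point has been replaced by two distinct points within distance $1/3$ of it. So $\nu$ is the Dirac comb of a set, which is not uniformly discrete. With $\TT=\RR/\ZZ$, the measures
\begin{equation}\label{eq:sqrtfam}
\nu_{(r,y)}=\sum_{\ell\in\ZZ^2}\delta_{\ell-r}*S\big(z(\alpha(\ell-r)+y)\big)\,,\qquad (r,y)\in\TT^2\times\TT^2,
\end{equation}
form a vaguely continuous family with $\nu_{(t,\alpha t)}=\delta_{-t}*\nu$. Hence $\nu$ is SAP.

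\smallskip

The monodromy of the square root prevents $\nu$ from being a finite sum of modulated lattices, see Example~\ref{ex:signs}. This is the phenomenon found by Lawton \cite{Law26}. It disappears once differences are admitted. For $z=|z|\mathrm{e}^{\mathrm{i}\theta}$ put $a=\min(1,1+\cos\theta)$ and $b=\min(1,1-\cos\theta)$. One of these numbers equals $1$, so that
\[
S(z)=S(az)+S(bz)-S(abz)\,.
\]
Each of $az$, $bz$ and $abz$ is a continuous function of $z$ which vanishes on a half-line starting at $0$. Cutting along that half-line, we see that each has a continuous square root on all of $\CC$. Therefore $\nu$ is a sum of four modulated lattices minus two modulated lattices.

In this example a lattice is given from the start. For a general comb the lattices have to be found, and they will be read off from a cohomology class.

\section{Setting and notation}\label{sec:setting}

Throughout, $G$ is a locally compact abelian group (LCAG) with dual $\widehat G$. A \emph{lattice} is a discrete cocompact subgroup. A set $P\subset G$ is \emph{relatively dense} if $P+K=G$ for some compact $K$, and \emph{uniformly discrete} if $0$ is isolated in $P-P$. A \emph{Delone set} has both properties. Radon measures carry the vague topology. A \emph{Dirac comb} is a nonzero measure with locally finite support whose point masses are positive integers. We write $\delta_\Lambda=\sum_{x\in\Lambda}\delta_x$.

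\subsection{Almost periodicity}

A map from a discrete abelian group to $G$ is \emph{almost periodic} if its translates form a totally bounded set for uniform convergence. Equivalently, it extends continuously to the Bohr compactification \cite[Prop.~A.2]{LLRSS}. A translation bounded measure $\nu$ on $G$ is \emph{SAP} if $\nu*\varphi$ is Bohr almost periodic for all $\varphi\in C_c(G)$.

For a subgroup $F\subset\widehat G$, let $\Omega_F$ be the compact dual of the discrete group $F$. The canonical homomorphism $j:G\to\Omega_F$ has dense range. The almost periodic functions with frequencies in $F$ are those of the form $f\circ j$ with $f\in C(\Omega_F)$. Hence a translation bounded measure $\nu$ is SAP with frequencies in $F$ if and only if there is a continuous family of measures $(\nu_\omega)_{\omega\in\Omega_F}$ satisfying
\[
\nu_0=\nu\,,\qquad \nu_{\omega+j(t)}=\delta_{-t}*\nu_\omega\quad(t\in G)\,.
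\]
A Dirac comb with this property is called an \emph{$F$-comb}. In that case every $\nu_\omega$ is a Dirac comb, since a vague limit of Dirac combs gives integer mass to each relatively compact Borel set with null boundary. For $F=\widehat G$, the group $\Omega_F$ is the Bohr compactification $G_{\mathsf b}$, and every SAP Dirac comb is an $F$-comb.

\subsection{Modulated lattices and deformed weighted model sets}

We follow \cite{LLRSS}. Let $L\subset G$ be a lattice, and let $w:L\to\CC$ and $g:L\to G$ be almost periodic. We call
\[
\delta_L^{w,g}=\sum_{\ell\in L}w(\ell)\,\delta_{\ell+g(\ell)}
\]
a \emph{weighted modulated lattice}. The term \emph{modulated lattice} is reserved for $\delta_L^g=\delta_L^{1,g}$. If several lattice points are moved to the same place, their weights add up.

A \emph{cut-and-project scheme} $(G,H,\cL)$ consists of an LCAG $H$ and a lattice $\cL\subset G\times H$ which projects injectively to $G$ and densely to $H$. We write its elements as $(\ell,\ell^\star)$. For compact $W\subset H$ with nonempty interior, the \emph{model set} $\{\ell:\ell^\star\in W\}$ is a Delone set. Given $f\in C_c(H)$ and $p\in C(H,G)$, the measure $\sum_\ell f(\ell^\star)\,\delta_{\ell+p(\ell^\star)}$ is a \emph{deformed weighted model set} with weight function $f$.

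\begin{theorem}[{\cite[Prop.~6.5, Thm.~7.1]{LLRSS}}]\label{thm:source}
Weighted modulated lattices are deformed weighted model sets, and deformed weighted model sets are SAP. Moreover, the map
\begin{equation}\label{eq:torus}
[s,k]\mapsto\sum_\ell f(\ell^\star+k)\,\delta_{\ell+s+p(\ell^\star+k)}
\end{equation}
is continuous on the compact group $(G\times H)/\cL$. \qed
\end{theorem}

\section{Uniformly discrete sets}\label{sec:delone}

A good almost period of a uniformly discrete set induces a permutation of that set. These permutations commute, and their orbits will provide the lattices.

\begin{theorem}\label{thm:delone}
Let $G$ be a compactly generated LCAG, and let $\Lambda\subset G$ be nonempty and uniformly discrete. Then $\delta_\Lambda$ is SAP if and only if it is a finite sum of modulated lattices.
\end{theorem}

\begin{remark}
As all masses equal one, the summands have disjoint supports. So the SAP Delone sets in $G$ are exactly the uniformly discrete composite crystals.
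\end{remark}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:source}. Assume that $\delta_\Lambda$ is SAP, and write $G=\RR^m\times\ZZ^n\times K$ with $K$ compact \cite[Thm.~9.8]{HR}. Choose a compact symmetric zero neighborhood $U\subset\RR^m\times\{0\}\times K$ such that $\Lambda-\Lambda$ meets $U+U+U+U$ only in $0$.

\smallskip

\noindent\textit{A group of permutations.} For a symmetric zero neighborhood $V\subset U$ let
\[
P_V=\{t\in G:\ \Lambda+t\subset\Lambda+V\text{ and }\Lambda-t\subset\Lambda+V\}\,.
\]
Take $\varphi\in C_c(G)$ with $\varphi\ge0$, $\varphi(0)=1$ and support in $V$. Every $\frac12$-almost period of $\delta_\Lambda*\varphi$ lies in $P_V$. Hence $P_V+K_V=G$ for some compact $K_V$.

For $t\in P_U$ and $x\in\Lambda$, let $\sigma_t(x)$ be the unique point of $\Lambda$ in $x+t+U$. If $t\in P_V$, it lies in $x+t+V$. By the choice of $U$ we have $\sigma_{-t}\sigma_t=\mathrm{id}$. We also have $\sigma_s\sigma_t=\sigma_t\sigma_s$, as both maps send $x$ into $x+s+t+U+U$. So the $\sigma_t$ generate an abelian group of permutations of $\Lambda$.

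Any $x\in\Lambda$ lies in $t+K_V$ for some $t\in P_V$, and then $\sigma_{-t}(x)$ belongs to the finite set $\Lambda\cap(K_V+U)$. In particular there are only finitely many orbits, and it suffices to treat one orbit $O$. It is relatively dense because $P_U$ is. Let $B$ be the permutation group modulo the stabilizer of a point of $O$, written additively, and let $\psi:B\to O$ be the orbit bijection. It has the following properties.
\begin{itemize}
\item[(a)] For each $V$ there is a finite set $B_V\subset B$ such that for every $b\in B$ there are $e\in B_V$ and $t\in G$ with $\psi(a+b)-\psi(a+e)\in t+V$ for all $a\in B$.
\item[(b)] For each $b\in B$, the map $a\mapsto\psi(a+b)-\psi(a)$ has relatively compact range and constant $\ZZ^n$-component.
\end{itemize}
For (a), take $B_V=\psi^{-1}(K_V+U)$ and write $\psi(b)=\sigma_t(\psi(e))$ with $t\in P_V$ and $e\in B_V$. Then $\psi(a+b)=\sigma_t(\psi(a+e))$ by commutativity. Property (b) holds for the generators and is preserved under sums.

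\smallskip

\noindent\textit{The lattice.} Apply (a) with $V=U$, and (b) to the elements of $B_U$. This shows that
\[
\psi(a+b)-\psi(a)-\psi(b)+\psi(0)
\]
stays in a compact set as $a$ and $b$ vary. Its $\ZZ^n$-component vanishes by (b), so the $\ZZ^n$-component of $\psi-\psi(0)$ is a homomorphism. By the telescoping argument of Hyers \cite{Hy}, the $\RR^m$-component $\psi'$ of $\psi$ is at bounded distance from the homomorphism $b\mapsto\lim_k2^{-k}\psi'(2^kb)$. We obtain a homomorphism $\tau:B\to\RR^m\times\ZZ^n\times\{0\}$ such that $g=\psi-\tau$ has relatively compact range.

Since $\psi$ is a bijection onto a Delone set, compact sets have finite preimage under $\tau$, and $L=\tau(B)$ is relatively dense. Thus $\ker\tau$ is finite and $L$ is a lattice in $G$. Being a discrete subgroup of $\RR^{m+n}$, the group $L$ is free abelian. So there is a homomorphism $s:L\to B$ with $\tau\circ s=\mathrm{id}$.

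\smallskip

\noindent\textit{The modulation.} In the notation of (a), we have $g(a+b)-g(a+e)\in t'+V$ for all $a$, where $t'=t-\tau(b-e)$. The element $t'$ lies in the relatively compact set $g(B)-g(B)+U$, which is covered by finitely many translates of $V$. Hence every translate of $g$ is uniformly $(V+V)$-close to one of finitely many functions. So $g$ is almost periodic, and so are the functions $g_e(\ell)=g(s(\ell)+e)$ on $L$, where $e\in\ker\tau$. As $\psi(s(\ell)+e)=\ell+g_e(\ell)$, we get $\delta_O=\sum_{e\in\ker\tau}\delta_L^{g_e}$.
\end{proof}

\section{Step functions and cohomology}\label{sec:coh}

When points can collide, almost periods no longer induce canonical permutations. This section provides a substitute. We write $H^k(X)$ for the \v Cech cohomology of a compact Hausdorff space $X$ with integer coefficients. We use the following standard facts \cite{Bre}. This theory agrees with the cohomology of the constant sheaf $\ZZ$, it is homotopy invariant, and it turns inverse limits of compact spaces into direct limits. Fine sheaves on $X$ have no cohomology in positive degrees.

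\subsection{A complex of step functions}

Fix $d\ge1$. By a \emph{suspension} we mean a compact Hausdorff space $X$ with a continuous $\RR^d$-action $(\omega,x)\mapsto\omega+x$ which admits a continuous equivariant map $\pi:X\to\RR^d/\Delta$ for some lattice $\Delta$. Put $Y=\pi^{-1}(0)$. The map
\[
q:\RR^d\times Y\to X\,,\qquad q(x,y)=y+x\,,
\]
is the pull-back of the covering $\RR^d\to\RR^d/\Delta$. So it is a covering, and $\Delta$ acts by the deck transformations $(x,y)\mapsto(x+\gamma,y-\gamma)$. For a compactly supported function $f$ on $\RR^d\times Y$, let $q_*f$ be the function on $X$ obtained by summing over the fibres.

A \emph{local coordinate} is a continuous map $u$ from an open subset of $X$ to $\RR^d$ such that, for each $\omega$ in its domain, $u(\omega+x)=u(\omega)+x$ for all small $x$. For $S\subset[d]=\{1,\dots,d\}$ let
\[
Q_S=\{x\in\RR^d:\ x_i=0\text{ for }i\in S,\ x_i\ge0\text{ for }i\notin S\}\,.
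\]
Let $\cA_S$ be the sheaf of those integer valued functions on $X$ which locally are finite integer combinations of functions $\one_{Q_S}\circ u$, with $u$ a local coordinate. This definition does not involve $\pi$, and sections pull back along continuous equivariant maps.

In the charts given by $q$, local coordinates have the form $x-a(y)$ with $a$ continuous. By Tietze's theorem we may take $a\in C(Y,\RR^d)$. So $\cA_S$ is locally generated by the \emph{basic functions} $\one_{Q_S}(x-a(y))$ on $\RR^d\times Y$. For $S=[d]$ they give rise to the global sections
\[
m_a=q_*\one[x=a(y)]\,,\qquad a\in C(Y,\RR^d)\,.
\]

Let $e_1,\dots,e_d$ be the standard basis. For $i\notin S$, the jump
\[
\partial_if(\omega)=f(\omega)-\lim_{s\downarrow0}f(\omega-se_i)
\]
sends $\one_{Q_S}\circ u$ to $\one_{Q_{S\cup\{i\}}}\circ u$. Thus we get commuting maps $\partial_i:\cA_S\to\cA_{S\cup\{i\}}$. Let $e_S$ be the ordered wedge product of the $e_i$ with $i\in S$. We define a complex of sheaves by
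\[
\cA^k=\bigoplus_{|S|=k}\cA_S\,e_S\,,\qquad\partial(fe_S)=\sum_{i\notin S}(\partial_if)\,e_i\wedge e_S\,.
\]
We identify $\cA^d$ with $\cA_{[d]}$. Note that $\cA^0$ contains the constant sheaf $\ZZ$.

\begin{lemma}\label{lem:exact}
The sequence $0\to\ZZ\to\cA^0\to\dots\to\cA^d\to0$ is exact.
\end{lemma}

\begin{proof}
Consider the stalks at $q(x_0,y_0)$. After shifting the variable $x$ we may assume $x_0=0$. A factor $\one[x_i=a_i(y)]$ or $\one[x_i\ge a_i(y)]$ of a basic function is constant near $(0,y_0)$ unless $a_i(y_0)=0$. Hence every germ in $\cA_S$ has a \emph{normal form}. By this we mean an integer combination of products of $d$ factors, where the $i$-th factor is $\one[x_i=a_i(y)]$ if $i\in S$, and is $\one[x_i\ge a_i(y)]$ or $1$ if $i\notin S$, always with $a_i(y_0)=0$.

A normal form is a function of all $x\in\RR^d$ and of $y$ near $y_0$, and this function is determined by the germ. Indeed, given $\varepsilon>0$, all $|a_i(y)|$ are less than $\varepsilon$ for $y$ near $y_0$. For such $y$, the value does not change if every $x_i$ is replaced by the nearest point of $[-\varepsilon,\varepsilon]$. We may thus define operators on the stalks through normal forms, namely
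\[
J_if=\sum_{t\le x_i}f(x_1,\dots,t,\dots,x_d,y)\quad(i\in S)\,,\qquad E_if=\lim_{x_i\to-\infty}f\quad(i\notin S)\,.
\]
They yield normal forms in $\cA_{S\setminus\{i\}}$ and in $\cA_S$, respectively. We have $\partial_iJ_i=\mathrm{id}$ and $J_i\partial_i=\mathrm{id}-E_i$, and operators with different indices commute. For $i\notin S$ define
\begin{align*}
K_i(fe_S)&=0\,,& K_i(f\,e_i\wedge e_S)&=(J_if)\,e_S\,,\\
P_i(fe_S)&=(E_if)\,e_S\,,& P_i(f\,e_i\wedge e_S)&=0\,.
\end{align*}
The above relations give $\partial K_i+K_i\partial=\mathrm{id}-P_i$. So the identity is chain homotopic to $P_1\cdots P_d$, which is a projection onto the integer constants in degree zero.
\end{proof}

We next need partitions of unity with integer values. Let $S\ne[d]$, and write $x_S$ for the coordinates of $x$ indexed by $S$. A \emph{lens} for $S$ is a set
\[
W=\{(x,y):\ -r(x_S,y)\le x_i-c_i<r(x_S,y)\text{ for all }i\notin S\}\,,
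\]
where $c\in\RR^d$ and $0\le r\in C_c(\RR^S\times Y)$. As $S\ne[d]$, the lens has no points where $r$ vanishes. Hence every point of $\RR^d\times Y$ has arbitrarily small neighborhoods which are lenses. Deck transformations map lenses to lenses. With $\rho(y)=r(a(y)_S,y)$, the product of $\one_W$ and the basic function $\one_{Q_S}(x-a(y))$ equals
\begin{equation}\label{eq:lens}
\prod_{i\in S}\one[x_i=a_i]\ \prod_{i\notin S}\Big(\one[x_i\ge\max(a_i,c_i-\rho)]-\one[x_i\ge\max(a_i,c_i+\rho)]\Big)\,.
\end{equation}
This is again an integer combination of basic functions.

\begin{lemma}\label{lem:fine}
The sheaves $\cA^0,\dots,\cA^{d-1}$ are fine.
\end{lemma}

\begin{proof}
Let $S\neq[d]$, and let an open cover of $X$ be given. Choose lenses $W_1,\dots,W_n$ whose images cover $X$, such that $q$ maps each $\overline{W_k}$ injectively into a member of the cover. Then $\one_{q(W_k)}\circ q$ is a locally finite sum of indicator functions of lenses. By \eqref{eq:lens}, multiplication by $\one_{q(W_k)}\prod_{l<k}(1-\one_{q(W_l)})$ is an endomorphism of $\cA_S$. It vanishes outside the compact set $q(\overline{W_k})$, and these endomorphisms add up to the identity.
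\end{proof}

\subsection{The class of a section}

\begin{proposition}\label{prop:class}
For every suspension $X$ there is a surjective homomorphism $\cA^d(X)\to H^d(X)$, $m\mapsto[m]$, with the following properties.
\begin{itemize}
\item[(i)] It commutes with pull-back along continuous equivariant maps.
\item[(ii)] If $[m]=0$, then $m$ is a finite sum of differences $m_a-m_b$ with $a,b\in C(Y,\RR^d)$.
\item[(iii)] If $X=\RR^d/\Delta$, then $[\one_{\{0\}}]$ generates $H^d(X)\cong\ZZ$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\mathcal Z^k\subset\cA^k$ be the kernel of $\partial$, so that $\mathcal Z^0=\ZZ$ and $\mathcal Z^d=\cA^d$. By Lemma~\ref{lem:exact}, the sequences $0\to\mathcal Z^k\to\cA^k\to\mathcal Z^{k+1}\to0$ are exact for $k<d$. Their long exact sequences and Lemma~\ref{lem:fine} give
\[
H^d(X)\cong H^{d-1}(X,\mathcal Z^1)\cong\dots\cong H^1(X,\mathcal Z^{d-1})\cong\cA^d(X)/\partial\cA^{d-1}(X)\,,
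\]
where the middle terms are omitted if $d=1$. These isomorphisms come from connecting homomorphisms, so they are natural.

\smallskip

\noindent (ii) It suffices to consider $m=\partial_if$, where $f\in\cA_S(X)$ and $S=[d]\setminus\{i\}$. Choose lenses $W_1,\dots,W_n$ as in the previous proof, so small that $f\circ q$ agrees on $W_k$ with an integer combination $f_k$ of basic functions. Then
\[
f=\sum_kq_*\Big(\one_{W_k}\cdot f_k\prod_{W'}(1-\one_{W'})\Big)\,,
\]
where $W'$ runs through the finitely many deck translates of $W_1,\dots,W_{k-1}$ which meet $W_k$. By \eqref{eq:lens}, the function $f_k\prod_{W'}(1-\one_{W'})$ is an integer combination of basic functions. Again by \eqref{eq:lens}, multiplication by $\one_{W_k}$ turns each of them into a compactly supported difference $\one_{Q_S}(x-a(y))-\one_{Q_S}(x-b(y))$. Applying $\partial_iq_*=q_*\partial_i$ to this difference gives $m_a-m_b$.

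\smallskip

\noindent (iii) Here $Y$ is a point, and $\cA^d(X)$ consists of all finitely supported integer valued functions. By (ii), summation over $X$ induces a surjective homomorphism $H^d(X)\to\ZZ$. As $H^d(X)\cong\ZZ$, it is an isomorphism.
\end{proof}

\section{Dirac combs and modulated lattices}\label{sec:main}

Let $G$ be an abelian Lie group, that is, $G=\RR^m\times\TT^n\times D$ with $D$ an arbitrary discrete abelian group. Until Theorem~\ref{thm:main} we assume $d=m+n\ge1$. Let $\exp:\RR^d\to G$ be the canonical covering of the identity component. Fix a lattice $\Gamma\subset G$ with connected quotient, and a group $F\subset\widehat G$ which contains the annihilator $\Gamma^\perp$. We can always take $\Gamma=\ZZ^m\times\{0\}\times D$ and $F=\widehat G$.

Let $\RR^d$ act on $X=\Omega_F$ by $\omega+x=\omega+j(\exp x)$. Restriction of characters from $F$ to $\Gamma^\perp$ is an equivariant map from $X$ to the torus $G/\Gamma\cong\RR^d/\exp^{-1}(\Gamma)$. So $X$ is a suspension, $Y$ is a compact subgroup, and $j^{-1}(Y)=\Gamma$. The preimages of $j(t)$ under $q$ are the pairs $(x,j(\gamma))$ with $\gamma\in\Gamma$ and $t=\gamma+\exp x$. For $a\in C(Y,\RR^d)$ and $w\in C(Y)$ we therefore have
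\begin{equation}\label{eq:dict}
q_*\big(w(y)\,\one[x=a(y)]\big)(j(t))=\delta_\Gamma^{\,w\circ j,\ \exp\circ a\circ j}(\{t\})\qquad(t\in G)\,.
\end{equation}
In particular, $m_a\circ j$ lists the point masses of a modulation of $\Gamma$.

\subsection{Dirac combs as sections}

\begin{lemma}\label{lem:section}
Let $(\nu_\omega)$ be a continuous family of Dirac combs on $G$, parametrized by any suspension, such that $\nu_{\omega+x}=\delta_{-\exp x}*\nu_\omega$. Then $m(\omega)=\nu_\omega(\{0\})$ is a section of $\cA^d$.
\end{lemma}

\begin{proof}
We have $m(q(x,y))=\nu_y(\{\exp x\})$. Fix $(x_0,y_0)$ and put $N=m(q(x_0,y_0))$. Let $B_r$ be the closed ball of radius $r$ about $x_0$. Choose $r$ such that $\exp$ is injective on $B_{3r}$ and $\nu_{y_0}(\exp B_{3r})=N$. Both $\exp B_r$ and $\exp B_{2r}$ have $\nu_{y_0}$-null boundary, and masses are integers. Hence both sets have $\nu_y$-mass $N$ for all $y$ in a compact neighborhood of $y_0$. On that neighborhood, the restrictions of $\nu_y$ to $\exp B_{2r}$ lift to a continuous family of measures on $B_r$, each a sum of $N$ unit masses. By Lemma~\ref{lem:split}, this family is an integer combination of families $\delta_{a(y)}$ with $a$ continuous. So $m\circ q$ is an integer combination of basic functions near $(x_0,y_0)$.
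\end{proof}

Thus an $F$-comb $\nu$ defines a section $m_\nu\in\cA^d(\Omega_F)$, and $m_\nu(j(t))=\nu(\{t\})$.

\subsection{Decomposition into lattices}

We write $F$ additively and regard its elements as homomorphisms from $\Omega_F$ to $\TT$. For $\chi\in F$ define $\dot\chi\in\RR^d$ by $\chi(j(\exp x))=\dot\chi\cdot x$ modulo $1$. We call a tuple $\chi=(\chi_1,\dots,\chi_d)$ \emph{regular} if $\dot\chi_1,\dots,\dot\chi_d$ are linearly independent over $\RR$.

\begin{proposition}\label{prop:decomp}
For every $m\in\cA^d(\Omega_F)$, there is a finite decomposition
\begin{equation}\label{eq:decomp}
\sum_{t\in G}m(j(t))\,\delta_t=\sum_in_i\,\delta_{t_i+L_i}+\sum_k\big(\delta_\Gamma^{g_k}-\delta_\Gamma^{h_k}\big)
\end{equation}
with integers $n_i$, elements $t_i\in G$, lattices $L_i\subset G$ and almost periodic maps $g_k,h_k:\Gamma\to G$. If $[m]=0$, then the first sum on the right can be omitted.
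\end{proposition}

\begin{proof}
Pulling back the standard generator of $H^1(\TT)$ gives a homomorphism $F\to H^1(\Omega_F)$. So a tuple $\chi$ determines a cup product $\chi_1\smile\dots\smile\chi_d$, which is the pull-back of a generator of $H^d(\TT^d)$ under $\chi:\Omega_F\to\TT^d$.

The group $\Omega_F$ is the inverse limit of the groups $\Omega_{F'}$ with $F'\subset F$ finitely generated. Each of these is the product of a torus and a finite group. Hence $H^d(\Omega_F)$ is generated by the classes
\begin{equation}\label{eq:gen}
\one_Z\cdot(\chi_1\smile\dots\smile\chi_d)\,,
\end{equation}
where $Z$ is a coset of an open subgroup. Regular tuples suffice here. Indeed, a basis $\beta_1,\dots,\beta_d$ of $\Gamma^\perp$ is regular. Write $\chi_i=(\chi_i+N\beta_i)-N\beta_i$ and expand by multilinearity. For large $N$, all resulting tuples are regular.

Let $\chi$ be regular. Then $\chi$ is an equivariant map onto a torus of the form $\RR^d/\Delta$. By Proposition~\ref{prop:class}~(i) and (iii), the function $\one_{\ker\chi}$ is a section of class $\pm\chi_1\smile\dots\smile\chi_d$. The set $Z$ and its complement are open and invariant. Restricting to both, we see that $\one_{Z\cap\ker\chi}$ represents \eqref{eq:gen} up to sign.

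The homomorphism $\chi\circ j:G\to\TT^d$ is a surjective local homeomorphism, so its kernel is a lattice. Moreover $j^{-1}(Z)$ is a coset of a subgroup of finite index. Hence $j^{-1}(Z\cap\ker\chi)$ is empty or a translate of a lattice.

Now subtract from $m$ an integer combination of sections $\one_{Z\cap\ker\chi}$ which has the same class as $m$. By Proposition~\ref{prop:class}~(ii), the remainder is a finite sum of differences $m_a-m_b$. Composing with $j$ and using \eqref{eq:dict} gives \eqref{eq:decomp}.
\end{proof}

With real weights, a single lattice is enough.

\begin{proposition}\label{prop:single}
Every $F$-comb $\nu$ equals $\delta_L^{w,g}$ for a lattice $L\supset\Gamma$ and almost periodic maps $w:L\to\RR$ and $g:L\to G$.
\end{proposition}

\begin{proof}
Using a continuous partition of unity, write $1=\sum_kq_*\rho_k$ with finitely many real $\rho_k\in C_c(\RR^d\times Y)$. By Lemma~\ref{lem:section}, we may assume that $m_\nu\circ q$ is an integer combination of basic functions on the support of each $\rho_k$. We have $m_\nu=\sum_kq_*(\rho_k\cdot m_\nu\circ q)$ and
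\[
\rho_k(x,y)\,\one[x=a(y)]=\rho_k(a(y),y)\,\one[x=a(y)]\,.
\]
So \eqref{eq:dict} yields $\nu=\sum_{l=1}^N\delta_\Gamma^{w_l,g_l}$ for some $N$ and real $w_l$. Choose $z\in G$ whose image in the torus $G/\Gamma$ has order $N$, and put $L=\Gamma+\ZZ z$. For $\gamma\in\Gamma$ and $1\le l\le N$ define $w(\gamma+lz)=w_l(\gamma)$ and $g(\gamma+lz)=g_l(\gamma)-lz$. These maps are almost periodic, since $\Gamma$ has finite index in $L$. By construction $\nu=\delta_L^{w,g}$.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Let $\nu$ be a Dirac comb on an abelian Lie group $G$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\nu$ is strongly almost periodic.
\item[(ii)] $\nu=\sum_{i=1}^Nn_i\,\delta_{L_i}^{g_i}$ for some integers $n_i$, lattices $L_i\subset G$ and almost periodic maps $g_i:L_i\to G$.
\item[(iii)] $\nu$ is a weighted modulated lattice with real weights.
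\item[(iv)] $\nu$ is a deformed weighted model set.
\end{itemize}
\end{theorem}

\begin{remark}
For $G=\RR^d$, the equivalence of (i) and (ii) answers \cite[Question~1]{DF}. Already for $d=2$, one cannot require nonnegative coefficients in (ii), or nonnegative weights in (iii) or (iv). See Example~\ref{ex:signs}.
\end{remark}

\begin{proof}
Theorem~\ref{thm:source} gives (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv)$\Rightarrow$(i). Assume (i). If $G$ is not discrete, take $F=\widehat G$. Then (ii) follows from Lemma~\ref{lem:section} and Proposition~\ref{prop:decomp}, as a translate of a lattice is a modulation by a constant. Statement (iii) is Proposition~\ref{prop:single}.

If $G$ is discrete, then $w(t)=\nu(\{t\})$ is almost periodic, and (iii) holds with $L=G$ and $g=0$. As $w$ is integer valued, its $\frac12$-almost periods are periods. They form a subgroup of finite index, which gives (ii).
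\end{proof}

\section{Homotopies of Dirac combs}\label{sec:homotopy}

In this section $G=\RR^d$. We identify $k\in\RR^d$ with the character $x\mapsto k\cdot x$ modulo $1$, so that $L^\perp$ is the dual lattice of $L$. Let $F\subset\RR^d$ be a subgroup which spans $\RR^d$. Then Section~\ref{sec:main} applies with any lattice $\Gamma$ satisfying $\Gamma^\perp\subset F$.

\begin{definition}
A \emph{homotopy} is a family of $F$-combs $(\nu^s)_{s\in[0,1]}$ such that $(s,\omega)\mapsto\nu^s_\omega$ is continuous. We then write $\nu^0\sim\nu^1$.
\end{definition}

Equivalently, $s\mapsto\nu^s*\varphi$ is continuous in the supremum norm for every $\varphi\in C_c(\RR^d)$. For example, if $a\in C(Y,\RR^d)$, then $s\mapsto\delta_\Gamma^{\,s\cdot a\circ j}$ is a homotopy.

Averages of an almost periodic function over large cubes converge to its mean, uniformly in the position of the cube and uniformly over norm compact sets of functions. Apply this to $\nu*\varphi$, where $\varphi\ge0$ has integral one. It follows that the limit
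\begin{equation}\label{eq:dens}
\dens(\nu)=\lim_{R\to\infty}R^{-d}\,\nu(t+[0,R]^d)
\end{equation}
exists uniformly in $t$, and uniformly along any homotopy. It is positive, as $\nu*\varphi$ is nonnegative and nonzero.

\subsection{The invariant}

Let $\bigwedge^dF$ be the exterior power of $F$ over $\ZZ$. The determinant defines a homomorphism $\det:\bigwedge^dF\to\RR$.

\begin{proposition}\label{prop:inv}
There is an additive, homotopy invariant map $c$ from the $F$-combs to $\bigwedge^dF$ with the following properties.
\begin{itemize}
\item[(i)] $\dens(\nu)=\det c(\nu)$.
\item[(ii)] $c(\delta_L)=k_1\wedge\dots\wedge k_d$ if $k_1,\dots,k_d\in F$ is a positively oriented basis of $L^\perp$.
\item[(iii)] If $c(\nu^0)=c(\nu^1)$, then $\nu^0+\lambda\sim\nu^1+\lambda$ for some $F$-comb $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
As $F$ is torsion free, $\Omega_F$ is an inverse limit of tori. So the cup product identifies $\bigwedge^dF$ with $H^d(\Omega_F)$. The map $\nu\mapsto[m_\nu]$ is additive. By Lemma~\ref{lem:section}, a homotopy defines a section on the suspension $\Omega_F\times[0,1]$. The inclusions of the two ends are equivariant and homotopic, so $[m_\nu]$ is homotopy invariant by Proposition~\ref{prop:class}~(i).

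By Proposition~\ref{prop:decomp}, the measure \eqref{eq:decomp} has a density, which vanishes if $[m]=0$. So the density defines a homomorphism $\vartheta:\bigwedge^dF\to\RR$. If $k_1,\dots,k_d\in F$ is a basis of $L^\perp$, then $[m_{\delta_L}]=\pm k_1\wedge\dots\wedge k_d$, and $\delta_L$ has density $|\det(k_1,\dots,k_d)|$. Hence the function $(\vartheta-\det)(\vartheta+\det)\det$ vanishes on all $d$-tuples in $F$.

On a finitely generated subgroup of $F$ which spans $\RR^d$, the three factors are polynomials in the integer coordinates of the tuple, and the last one is nonzero. So $\vartheta=\det$ or $\vartheta=-\det$ on that subgroup. Any two such subgroups lie in a third, hence the sign is the same for all of them. Defining $c(\nu)=\pm[m_\nu]$ with this sign, we get (i) and (ii).

If $c(\nu^0)=c(\nu^1)$, then Proposition~\ref{prop:class}~(ii) and \eqref{eq:dict} give
\[
\nu^0+\sum_{k=1}^N\delta_\Gamma^{\,b_k\circ j}=\nu^1+\sum_{k=1}^N\delta_\Gamma^{\,a_k\circ j}
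\]
for some $N\ge1$ and $a_k,b_k\in C(Y,\RR^d)$. Scaling the modulations to zero proves (iii) with $\lambda=N\delta_\Gamma$.
\end{proof}

\subsection{Subtracting a comb}

Assume now that $F$ is dense in $\RR^d$, and let $\lambda$ be an $F$-comb. We want to subtract $\lambda$ from a denser comb without creating negative masses. To this end we move most points to the sites of a sparse lattice, where the subtraction can be carried out.

Let $\Gamma$ be a lattice with $\Gamma^\perp\subset F$, and use linear coordinates in which $\Gamma=\ZZ^d$. For $0<\varepsilon<\frac12$ put
\[
I=[-\tfrac12+\varepsilon,\tfrac12-\varepsilon]^d\,,\qquad I'=[-\tfrac12-\varepsilon,\tfrac12+\varepsilon]^d\,.
\]
Choose a continuous nondecreasing map $\RR\to\RR$ which commutes with integer translations and vanishes on $[-\frac12+\varepsilon,\frac12-\varepsilon]$. Let $h:\RR^d\to\RR^d$ apply it to each coordinate, and let $h_*$ denote the push-forward of measures. With the measures $\kappa_s(x)$ from Lemma~\ref{lem:kernel}, define for an $F$-comb $\mu$ and $s\in[0,1]$
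\[
\Phi_s(\mu)=h_*\mu+\int\kappa_s(h(x))\dd\lambda(x)\,,\qquad\Psi(\mu)=\Phi_1(\mu)-h_*\lambda\,.
\]

\begin{lemma}\label{lem:subtract}
Let $M$ be the set of combs occurring in finitely many given homotopies. Then $\varepsilon$ and $\Gamma$ can be chosen such that the following hold.
\begin{itemize}
\item[(i)] We have $h_*\lambda\sim\lambda$. For $\mu\in M$, the measure $\Phi_1(\mu)$ is an $F$-comb, and $\Phi_1(\mu)\sim\mu$.
\item[(ii)] If $(\mu^s)$ is one of the given homotopies and $\dens(\mu^0)>\dens(\lambda)$, then $(\Psi(\mu^s))$ is a homotopy of $F$-combs.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Continuity.} Each term of $\Phi_s$ and $\Psi$ has the form $\int k_s(x)\dd\nu(x)$ for an $F$-comb $\nu$. Here $k_s(x)$ is a finitely supported measure with integer masses. It is continuous in $(s,x)$, has bounded total variation, is supported within bounded distance of $x$, and satisfies $k_s(x+\gamma)=\delta_\gamma*k_s(x)$ for $\gamma\in\Gamma$. The translates of such a term extend to the family
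\[
\omega\mapsto\int\delta_{-\theta}*k_s(x+\theta)\dd\nu_\omega(x)\,,
\]
where $\theta\in\RR^d$ is any representative of $\pi(\omega)\in\RR^d/\Gamma$. Evaluated on a test function, the integrand is continuous in $(s,\theta,x)$ and vanishes for $x$ outside a fixed compact set. So the family is jointly continuous in $(s,\omega)$, also if $\nu$ moves along a homotopy. The choice $k_s(x)=\delta_{(1-s)x+sh(x)}$ shows that $h_*\nu\sim\nu$ for every $F$-comb $\nu$. As $\Phi_0(\mu)=h_*\mu$, it remains to make the measures $\Phi_s(\mu)$ in (i) and $\Psi(\mu^s)$ in (ii) positive and nonzero.

\smallskip

\noindent\textit{Positivity.} By Lemma~\ref{lem:kernel}, the measures $\kappa_s(h(x))$ and $\kappa_1(h(x))-\delta_{h(x)}$ are nonnegative outside $\Gamma$. Their mass at $v\in\Gamma$ is at least $-1$. It can be negative only if $v$ is a vertex of the smallest face containing $h(x)$. In that case $\|h(x)-v\|_\infty<1$, which forces $x\in v+I'$. For $x\in v+I$ we have $h(x)=v$ and $\kappa_s(h(x))=0$. Therefore
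\begin{equation}\label{eq:pos}
\begin{split}
\Phi_s(\mu)(\{v\})&\ge\mu(v+I)-\lambda(v+I')+\lambda(v+I)\,,\\
\Psi(\mu)(\{v\})&\ge\mu(v+I)-\lambda(v+I')\,.
\end{split}
\end{equation}
By Proposition~\ref{prop:inv} the density is constant along homotopies, so only finitely many densities occur in $M$. Put $r=\big((1+2\varepsilon)/(1-2\varepsilon)\big)^d$. Fix $\varepsilon$ so small that $\dens(\mu)>(r-1)\dens(\lambda)$ for all $\mu\in M$, and that $\dens(\mu)>r\dens(\lambda)$ for those $\mu\in M$ which are denser than $\lambda$.

As $F$ is dense, for every $R$ we can choose $\Gamma$ with a basis arbitrarily close to $Re_1,\dots,Re_d$ in the original coordinates. Then each of $v+I$ and $v+I'$ lies between two large cubes of nearly equal volume. By \eqref{eq:dens}, for large $R$ every mass on the right of \eqref{eq:pos} equals density times volume up to an arbitrarily small relative error, uniformly in $v$ and in $\mu\in M$. For such $\Gamma$, the required lower bounds in \eqref{eq:pos} are strictly positive.
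\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:homotopy}
Let $F$ be a dense subgroup of $\RR^d$. Then $c$ induces a bijection between the homotopy classes of $F$-combs and the set $\{\xi\in\bigwedge^dF:\det\xi>0\}$. In particular, the densities of $F$-combs are exactly the positive elements of the group generated by the numbers $\det(k_1,\dots,k_d)$ with $k_1,\dots,k_d\in F$.
\end{theorem}

\begin{remark}
The choice $F=\RR^d$ classifies all SAP Dirac combs on $\RR^d$. For $d=1$ the invariant is just the density. For $d=2$ and irrational $\alpha$, the invariant $\xi$ of $\delta_{\ZZ^2}+\delta_{\alpha\ZZ^2}$ satisfies $\xi\wedge\xi\neq0$. So this comb is not even homotopic to a single modulated lattice.
\end{remark}

\begin{proof}
By Proposition~\ref{prop:inv}, the map is well defined.

\smallskip

\noindent\textit{The map is onto.} Let $\det\xi>0$. We saw in the proof of Proposition~\ref{prop:decomp} that $\bigwedge^dF$ is generated by wedge products of linearly independent tuples. By Proposition~\ref{prop:inv}~(ii), we thus have $\xi=c(\mu)-c(\lambda)$, where $\mu$ and $\lambda$ are nonempty finite sums of lattice combs. Then $\dens(\mu)>\dens(\lambda)$. Apply Lemma~\ref{lem:subtract} to the constant homotopy at $\mu$. It shows that $\Psi(\mu)$ is an $F$-comb with $\Psi(\mu)+h_*\lambda=\Phi_1(\mu)\sim\mu$. Hence $c(\Psi(\mu))=\xi$.

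\smallskip

\noindent\textit{The map is one-to-one.} Let $c(\nu^0)=c(\nu^1)$. By Proposition~\ref{prop:inv}~(iii), there is a homotopy $(\mu^s)$ from $\nu^0+\lambda$ to $\nu^1+\lambda$. Its density exceeds that of $\lambda$. Apply Lemma~\ref{lem:subtract} to this homotopy and to the constant homotopies at $\nu^0$ and $\nu^1$. As $\Psi(\nu^i+\lambda)=\Phi_1(\nu^i)$, we obtain
\[
\nu^0\sim\Phi_1(\nu^0)=\Psi(\mu^0)\sim\Psi(\mu^1)=\Phi_1(\nu^1)\sim\nu^1\,.\qedhere
\]
\end{proof}

\section{Limits of the characterization}\label{sec:limits}

We show that the hypotheses of Theorems~\ref{thm:delone} and~\ref{thm:main} cannot simply be dropped. Three of our four examples rest on the fact that the atoms of a deformed weighted model set can be followed continuously.

\begin{lemma}\label{lem:lift}
Let $\nu$ be a finite sum of deformed weighted model sets in an LCAG $G$. Let $\eta:G\to C$ be a continuous homomorphism with dense range into a compact group, and let $(\nu_z)_{z\in C}$ be a continuous family with $\nu_{\eta(t)}=\delta_{-t}*\nu$. Let $E$ be $\RR^n$ or $\RR^\NN$, and let $\iota:E\to C$ be a continuous homomorphism. Then
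\[
\nu_{\iota(y)}=\sum_if_i(y)\,\delta_{p_i(y)}\qquad(y\in E)
\]
with continuous maps $f_i:E\to\CC$ and $p_i:E\to G$. As $y$ ranges over a compact set, only finitely many terms charge a given compact subset of $G$. If all weight functions are nonnegative, so are the $f_i$.
\end{lemma}

\begin{proof}
Dually, $\iota$ is an additive map from $\widehat C\subset\widehat G$ to the space of continuous linear functionals on $E$. That space is divisible, so the map extends additively to $\widehat G$. This means that $\iota$ lifts to a continuous homomorphism $E\to G_{\mathsf b}$.

For each summand of $\nu$, compose this lift with the homomorphism $G_{\mathsf b}\to(G\times H)/\cL$ which extends $t\mapsto[-t,0]$. As $E$ is simply connected and locally path connected, the composition lifts to a continuous map $y\mapsto(s(y),k(y))$ into the covering space $G\times H$. Insert it into \eqref{eq:torus} and add up the summands. The result is $\nu_{\iota(y)}$, because the continuous extension of $t\mapsto\delta_{-t}*\nu$ to $G_{\mathsf b}$ is unique. The finiteness statement holds since $f$ has compact support and $\cL$ is locally finite.
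\end{proof}

\begin{example}[Negative weights are needed]\label{ex:signs}
The comb \eqref{eq:sqrt} is not a finite sum of deformed weighted model sets with nonnegative weight functions. In particular, it is not a finite sum of modulated lattices. Otherwise, apply Lemma~\ref{lem:lift} to the family \eqref{eq:sqrtfam} with $\iota(y)=(0,y)$. At $y_0=(\frac14,\frac14)$ there is an atom at $0$. So $f_i(y_0)>0$ and $p_i(y_0)=0$ for some $i$. As there is no cancellation, $p_i(y)$ is an atom for all $y$ near $y_0$, whence $p_i(y)^2=z(y)$. But $z$ is a local homeomorphism at $y_0$ with $z(y_0)=0$, and there is no continuous square root near $0$.
\end{example}

\begin{example}[Non-integer masses]
Let $u(y)=\cos2\pi y$. Put $A(y)=|u(y)|\,\delta_{\frac14\sin(1/u(y))}$ if $u(y)\ne0$, and $A(y)=0$ otherwise. For irrational $\alpha$, consider the continuous family
\[
\nu_{(r,y)}=\sum_{n\in\ZZ}\delta_{n-r}*A(\alpha(n-r)+y)\,,\qquad(r,y)\in\TT^2\,,
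\]
together with $\eta(t)=(t,\alpha t)$. Then $\nu=\nu_{(0,0)}$ is a positive SAP measure on $\RR$ whose support is a Delone set. As $y\to\frac14$, the atoms of $\nu_{(0,y)}$ accumulate at every point of $[-\frac14,\frac14]$. Lemma~\ref{lem:lift} allows only finitely many such points. So $\nu$ is not a finite sum of deformed weighted model sets.
\end{example}

\begin{example}[A compactly generated group which is not a Lie group]
Let $G=\ZZ\times\TT^\NN$. For $m\ge3$, let $B_m$ be the closed ball of radius $1/m$ about $0$ in $\RR^m$, viewed as a subset of $\TT^\NN\subset G$, and let $S_m$ be its boundary sphere. Choose disjoint open intervals $J_m\subset(0,\frac12)$. Embed the projective space $S_m/\pm$ into the part of the cube $[0,\frac12]^\NN\subset\TT^\NN$ where $y_1\in J_m$.

The quotient $B_m/\pm$ is a compact contractible polyhedron, hence an absolute retract. So the identity of $S_m/\pm$ extends to a continuous map $\TT^\NN\to B_m/\pm$ which is $0$ for $y_1\notin J_m$. As the radii tend to zero, these maps combine to a continuous family $A(y)=\delta_v+\delta_{-v}$, $y\in\TT^\NN$, of measures on $G$. Let $\theta$ generate a dense subgroup of $\TT^\NN$, and put
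\[
\nu_{(y,k)}=\sum_{n\in\ZZ}\delta_{(n,-k)}*A(y+n\theta)\,,\qquad(y,k)\in\TT^\NN\times\TT^\NN\,.
\]
With $\eta(n,k)=(n\theta,k)$, we see that $\nu=\nu_{(0,0)}$ is a SAP Dirac comb.

Suppose that $\nu$ is a finite sum of deformed weighted model sets. By Lemma~\ref{lem:lift}, there are continuous maps $p_1,\dots,p_N:[0,\frac12]^\NN\to G$ such that every atom of $A(y)$ is among the $p_i(y)$. The $N$ closed sets $\{v\in S_m:p_i(\{v,-v\})=v\}$ then cover $S_m$, and none contains an antipodal pair. The Lusternik--Schnirelmann theorem \cite[Thm.~2.1.1]{Mat} gives $N>m$ for every $m$, which is impossible.
\end{example}

\begin{example}[A group which is not compactly generated]
Let $G$ consist of the sequences in $\ZZ/4\ZZ$ with only finitely many entries outside $\{0,2\}$, with $K=\{0,2\}^\NN$ as a compact open subgroup. The set $\Lambda$ of finitely supported $\{0,1\}$-sequences meets every coset of $K$ once, so it is a Delone set. Let $K_n\subset K$ and $\Lambda_n\subset\Lambda$ consist of the sequences whose first $n$ entries vanish. For $t\in\Lambda_n$, translation by $t$ agrees modulo $K_n$ with the permutation of $\Lambda$ which adds $t$ modulo $2$. The sets $\Lambda_n$ are relatively dense, and the $K_n$ form a neighborhood base of $0$. Hence $\delta_\Lambda$ is SAP.

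However $G$ has no cut-and-project scheme, and in particular no lattice. Indeed, let $M$ be a model set with window $W$. The set $\{2x:x\in M\}$ lies in $K$ and in the model set with window $W+W$, so it is finite. As $2x=0$ only for $x\in K$, the set $M$ meets only finitely many cosets of $K$. This contradicts relative denseness. The existence of model sets in LCAG is studied systematically in \cite{AACM}.
\end{example}

\appendix

\section{Families of point measures}

The first lemma generalizes the identity for square roots in Section~\ref{sec:example}.

\begin{lemma}\label{lem:split}
Let $Y$ be a compact Hausdorff space. Let $(A_y)_{y\in Y}$ be a continuous family of measures on a compact subset of $\RR^d$, each a sum of $N$ unit masses. Then there are finitely many integers $n_k$ and continuous maps $a_k:Y\to\RR^d$ such that $A_y=\sum_kn_k\,\delta_{a_k(y)}$ for all $y\in Y$.
\end{lemma}

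\begin{proof}
Say that a family $(D_y)$ \emph{splits} over a closed set $Y'\subset Y$ if
\[
D_y=\sum_{k=1}^n\big(\delta_{a_k(y)}-\delta_{b_k(y)}\big)\qquad(y\in Y')
\]
for some $n$ and some continuous $a_k,b_k:Y'\to\RR^d$. We show that $D_y=A_y-N\delta_0$ splits over $Y$.

Let $s_{i,1}(y)\le\dots\le s_{i,N}(y)$ be the $i$-th coordinates of the atoms of $A_y$, counted with multiplicity. They are continuous in $y$, since the map from ordered $N$-tuples in a compact interval to measures is a continuous injection of a compact space. Given permutations $\sigma_1,\dots,\sigma_d$ of $\{1,\dots,N\}$, consider the closed set of those $y$ where
\[
A_y=\sum_{k=1}^N\delta_{(s_{1,\sigma_1(k)}(y),\,\dots,\,s_{d,\sigma_d(k)}(y))}\,.
\]
These finitely many sets cover $Y$, and $(D_y)$ splits over each. So it suffices to prove that a family which splits over closed sets $Y'$ and $Y''$ splits over their union.

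Extend the maps of a splitting over $Y'$ to $Y$ by Tietze's theorem, and subtract the resulting family. We may thus assume $D_y=0$ on $Y'$. Let $u=(a_1,\dots,a_n,b_1,\dots,b_n)$ give a splitting over $Y''$, and extend it to a continuous map $u:Y\to\RR^{2nd}$. On $Y'\cap Y''$ it takes values in
\[
Z=\Big\{(a,b)\in\RR^{2nd}:\sum_k\delta_{a_k}=\sum_k\delta_{b_k}\Big\}\,.
\]
This is a finite union of linear subspaces, one for each permutation. Hence $Z$ is a contractible subcomplex of a triangulation of $\RR^{2nd}$, and there is a retraction $r:\RR^{2nd}\to Z$ by \cite[Cor.~0.20]{Hat}. The map which equals $r\circ u$ on $Y'$ and $u$ on $Y''$ is well defined and continuous. It gives a splitting over $Y'\cup Y''$.
\end{proof}

For $x\in\RR^d$, let $\sigma(x)$ be the smallest closed face containing $x$ in the tiling by unit cubes with vertex set $\ZZ^d$. For a face $\sigma$, write $V_\sigma=\delta_{\sigma\cap\ZZ^d}$.

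\begin{lemma}\label{lem:kernel}
There is a continuous family $\kappa_s(x)$, $(s,x)\in[0,1]\times\RR^d$, of finitely supported measures with integer masses, total mass zero and total variation at most $2^{d+1}$, such that
\begin{itemize}
\item[(i)] $\kappa_s(x+v)=\delta_v*\kappa_s(x)$ and $\kappa_s(v)=0$ for $v\in\ZZ^d$,
\item[(ii)] $\kappa_0(x)=0$, and $\kappa_s(x)$ is supported in $\sigma(x)$,
\item[(iii)] $\kappa_s(x)\ge-V_{\sigma(x)}$ and $\kappa_1(x)-\delta_x\ge-V_{\sigma(x)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a continuous family of sums of $N$ unit masses in a face $\sigma$, parametrized by the boundary of a unit ball. It extends to the ball by coning: at radius $r$, apply the homothety of ratio $r$ about the centre of $\sigma$.

Put $\kappa_s(v)=0$ for $v\in\ZZ^d$, which satisfies (iii). We proceed by induction on the dimension $k\ge1$ of a face $\sigma$, treating one face from each $\ZZ^d$-orbit and defining the others by (i). For $x$ in the relative boundary of $\sigma$, the measure $\kappa_1(x)-\delta_x+V_\sigma$ is a sum of $2^k-1$ unit masses in $\sigma$. Coning extends this family to $\sigma$, which defines $\kappa_1$ there. Put $\kappa_0=0$ on $\sigma$. Now $\kappa_s(x)+V_\sigma$ is defined on the boundary of $[0,1]\times\sigma$, and it is a sum of $2^k$ unit masses in $\sigma$. A second coning defines $\kappa_s(x)$ on all of $[0,1]\times\sigma$. All stated properties hold by construction.
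\end{proof}

\end{document}
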